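\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\Dom}{{\rm Dom\,}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Div}{{\rm div\,}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Av}{{\mathsf A}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
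\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\Large\bf The Kato problem for elliptic functional differential
operators and nonlocal problems in dihedral angles
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Strongly elliptic second-order functional differential operators with
bounded measurable coefficients are studied. We prove that the Kato square
root conjecture holds for all such operators in $\Rn$ if and only if the
group of transformations of the argument has subexponential growth. The
sufficiency is proved in Lipschitz domains as well, and it covers all
strongly elliptic differential--difference operators. As an application, we
find the domain of the square root for nonlocal problems in dihedral angles.
\end{abstract}

\tableofcontents

\section*{Introduction}

Elliptic problems in which the support of nonlocal terms meets the boundary
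lead to model problems in dihedral angles. The solvability conditions for
the model problems, found by P.~Gurevich~\cite{Gur}, are not easy to check.
In the examples of~\cite[\S10]{Gur} and~\cite[\S2.4]{GS}, they are checked
by passing to a strongly elliptic functional differential equation. The
operator $\cP$ of such an equation is in general not self-adjoint, and
generalized solutions may lose smoothness inside the domain $Q$
(see~\cite{SkBook}). Thus $\Dom\cP$ has no simple description, and one asks
instead whether
$$
 \Dom(\cP+\lambda)^{1/2}=\mathring W^1(Q)\eqno{\rm(K)}
$$
for large $\lambda$. This is the Kato square root problem. Equality (K)
means that the energy space is exactly the space of initial data for which
the corresponding parabolic problem has a strong solution.

The question goes back to T.~Kato~\cite{Kato}. A.~McIntosh~\cite{Mc72}
showed that the answer is negative for abstract sectorial forms. For
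differential operators with bounded measurable coefficients, (K) was proved
in~\cite{CMM} for $n=1$ and in~\cite{AHLMT} for all $n$; see~\cite{AHMT} for
systems and~\cite{AT,AKM} for Lipschitz domains. For functional differential
operators, (K) was studied by A.L.~Skubachevskii and R.V.~Shamin
(see~\cite{Sh,Sk16}, and also~\cite{AS}). The proofs known to us use the
boundedness of the coefficients in a Sobolev space of positive order, and so
they need some smoothness. A functional differential operator is in effect
an elliptic system indexed by an orbit of the transformations. This system
can be infinite already for two incommensurable shifts or for one
contraction, and then the theorems on finite systems do not apply. Infinite
orbits have been treated in the Fredholm theory~\cite{AL,BNSS}, but we know
of no result on (K) for infinite orbits and measurable coefficients.

In this work, we show that the answer is determined by the growth of the
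group $G$ of transformations. We prove that

1) if $G$ has subexponential growth, then (K) holds for every strongly
elliptic operator with bounded measurable coefficients in a Lipschitz domain
(Theorem~\ref{thKato});

2) if $G$ has exponential growth, then (K) fails in $\Rn$ for some operators
arbitrarily close to the Laplacian, so that 1) is a criterion
(Theorems~\ref{thFail}, \ref{thCriterion}); a counterexample with finitely
many shifts and contractions exists even on an interval;

3) for a class of nonlocal problems with measurable coefficients in dihedral
angles, the domain of the square root consists of the functions from $W^1$
that satisfy the nonlocal conditions (Theorem~\ref{thAngle}).

For 1), we expand the resolvent in a multilinear series, as in~\cite{CMM}.
The $k$-th term is governed by a finite system, whose size is that of a ball
of radius $k$ in $G$. We therefore need an estimate for systems that is
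polynomial in their size. We follow the scheme of~\cite{AHLMT,AHMT}
(off-diagonal estimates, principal part, test functions). That scheme ends
with a covering of a matrix space by cones, whose number is at least
exponential in the size. We replace this step by a Riccati recursion, which
gives a linear bound (Lemma~\ref{lRiccati}). It is close in spirit to the
matrix convexity arguments of~\cite{TV} and to the subadditive quantities
of~\cite{AKuM}. For 2), we start from the unboundedness of triangular
truncation, the mechanism behind counterexamples of the type of~\cite{Mc72}
(compare also~\cite{Fe}), and iterate one finite example along a tree in
$G$.

In~\S\ref{sectStatement}, we define the operators and the associated finite
systems. A priori estimates are obtained in~\S\ref{sectSystems} for finite
systems and in~\S\ref{sectFDO} for functional differential operators.
\S\ref{sectTrees} contains the matrices needed for the counterexample. The
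main theorems are proved in~\S\ref{sectKato} and applied to nonlocal
problems in~\S\ref{sectAngle}. Appendix~\ref{appCarleson} is devoted to the
Riccati recursion, and Appendix~\ref{appSobolev} to auxiliary facts on
Sobolev spaces.

\section{Functional differential operators. Reduction to finite systems}
\label{sectStatement}

\subsection{Functional operators.}
Let $Q\subset\Rn$, $n\ge1$, be the whole space, or the domain above the
graph of a Lipschitz function (for instance, a dihedral angle), or a bounded
Lipschitz domain. Functions on $Q$ are extended by zero. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product in
$L_2(\Rn)$, both for scalar and for vector functions. The norm in $W^s(\Rn)$
is $\|F\|_s=\|(1+|\xi|^2)^{s/2}\hat F\|$. Put
$$
 V=\mathring W^1(Q),\qquad \cD u=(u,\nabla u),\qquad
 \LL=\{1,\ 1/2,\ 1/4,\ \dots\}.
$$

Let $G$ be a group of transformations of $\Rn$ with unit $e$. The following
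is assumed throughout.

\begin{condition}\label{condG}
Every $g\in G$ is a bi-Lipschitz homeomorphism, and $|\det g'|$ is uniformly
H\"older continuous. If $g\ne e$, then the set of fixed points of $g$ has
measure zero.
\end{condition}

Every group of affine transformations satisfies this condition. For a finite
set $S\subset G$ containing $e$, let $S^k$ be the set of products of $k$
elements of $S$. We say that $G$ has {\it subexponential growth} if
$\lim_{k\to\infty}|S^k|^{1/k}=1$ for every such $S$.

The operators $(U_gf)(x)=|\det(g^{-1})'(x)|^{1/2}f(g^{-1}x)$ are unitary in
$L_2(\Rn)$, and $U_gU_h=U_{gh}$. On vector functions they act componentwise.
A {\it functional operator} in $L_2(Q)$ is a finite sum
$$
 \cR=\sum_{g\in S}r_g(x)U_g,
$$
where the $r_g$ are bounded measurable complex square matrices vanishing
outside $Q\cap gQ$. We may assume that $e\in S=S^{-1}$, and we put $r_g=0$
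for $g\notin S$ and $\|\cR\|_*=\sum_g\|r_g\|_{L_\infty}$. The adjoint
$\cR^*$ is also a functional operator. We call $\cR$ {\it accretive} if
$\Re(\cR F,F)\ge\kappa\|F\|^2$ for some $\kappa>0$ and all $F\in L_2(Q)$.

\subsection{Strongly elliptic operators.}
Let $\cR=(\cR_{ij})_{i,j=0}^n$ be a functional operator of size $n+1$.
Denote by $\cP$ the operator in $L_2(Q)$ associated with the form
$(\cR\cD u,\cD v)$ on $V$. Thus
$$
 \cP u=-\sum_{i,j=1}^n(\cR_{ij}u_{x_j})_{x_i}
 -\sum_{i=1}^n(\cR_{i0}u)_{x_i}+\sum_{j=1}^n\cR_{0j}u_{x_j}+\cR_{00}u,
$$
and $\Dom\cP=\{u\in V:\ \cP u\in L_2(Q)\}$.

\begin{definition}\label{defSE}
The operator $\cP$ is strongly elliptic if either

{\rm(a)} the principal part $(\cR_{ij})_{i,j=1}^n$ is accretive, or

{\rm(b)} $G$ consists of shifts, and the G\aa rding inequality
\begin{equation}\label{eqGarding}
 \Re(\cR\cD u,\cD u)\ge c_1\|\cD u\|^2-c_2\|u\|^2\quad(u\in V)
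\end{equation}
holds with some $c_1>0$, $c_2\ge0$.
\end{definition}

In both cases, $\cP+\lambda$ is maximal accretive for large $\lambda$. We
say that $\cP$ has the {\it Kato property} if $\Dom(\cP+\lambda)^{1/2}=V$
for all large $\lambda$.

\subsection{Finite systems associated with a functional operator.}
We use a version of the trajectory matrices of~\cite{AL,SkBook}. For a
finite set $\Phi\subset G$ and a family $F=(F_h)_{h\in\Phi}$ of functions
from $L_2(Q)$, put
$$
 (\cR_\Phi F)_h=\sum_{h'\in\Phi}r_{hh'^{-1}}U_{hh'^{-1}}F_{h'},\qquad
 (\cU F)_h=U_hF_h .
$$
Clearly, $\|\cR_\Phi\|\le\|\cR\|_*$ and $(\cR_\Phi)^*=(\cR^*)_\Phi$. The
operator $\cU^{-1}\cR_\Phi\cU$ is the {\it multiplication} by the matrix
$(r_{hh'^{-1}}(hx))_{h,h'\in\Phi}$. Other operators, such as $\cD$, act on
families componentwise.

We call $\cR$ {\it uniformly coercive} if there is a $\kappa>0$ such that
$$
 \Re(\cR\cD u,\cD u)\ge\kappa\|\cD u\|^2\ \ (u\in V),\quad
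 \Re(\cR_\Phi\cD u,\cD u)\ge\kappa\|\cD u\|^2\ \ (u\in V^\Phi)
$$
for all finite sets $\Phi$.

\begin{lemma}\label{lLift}
{\rm1)} If a functional operator $\cR$ is accretive, then all the operators
$\cR_\Phi$ are accretive with the same constant.

{\rm2)} If $\cP$ is strongly elliptic and $\lambda$ is large, then $\cR$
becomes uniformly coercive after replacing $\cR_{00}$ by
$\cR_{00}+\lambda I$.
\end{lemma}

\begin{proof}
1) Let $O$ be a measurable set such that the sets $hO$, $h\in S\Phi$, are
pairwise disjoint, and let each $F_h$ vanish outside $hO$. Then
$r_gU_gF_{h'}$ vanishes outside $gh'O$. Hence $f=\sum_hF_h$ satisfies
\begin{equation}\label{eqFree}
 \|f\|=\|F\|,\qquad(\cR f,f)=(\cR_\Phi F,F).
\end{equation}
This gives the required inequality for such $F$. By Condition~\ref{condG},
$\Rn$ is, up to a null set, a countable disjoint union of such sets $O$.
Since $\cU^{-1}\cR_\Phi\cU$ is a multiplication operator, both sides of the
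inequality are additive with respect to this decomposition.

2) In case (a), the modified operator is accretive by Young's inequality,
and 1) applies. In case (b), we identify shifts with vectors. Choose a
finite set $\Psi\subset G$ such that
$|\Psi\cap(\Psi+g)|\ge(1-\delta)|\Psi|$ for $g\in S$, where
$\delta=c_1/(2\|\cR\|_*)$. A large box in the lattice generated by $S$ will
do. Take real functions $\chi_j\in C_0^\infty(\Rn)$ with $\sum_j\chi_j^2=1$
and $\sum_j|\nabla\chi_j|^2\le c_3$, whose supports have diameters less than
all distances between distinct points of $\Psi+S$.

First let $u\in V^\Phi$ and $u_h=0$ for $h\notin\Psi+p$, where $p\in G$. Put
$u^j_h=\chi_j(\cdot-h)u_h$. By~(\ref{eqFree}),
inequality~(\ref{eqGarding}) holds for $\cR_\Phi$ and $u^j$. Sum over $j$.
The operators $\diag(\chi_j(\cdot-h))$ commute with $\cR_\Phi$, and
$\sum_j\chi_j\nabla\chi_j=0$, so the cross terms cancel. We obtain
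\begin{equation}\label{eqGardingLift}
 \Re(\cR_\Phi\cD u,\cD u)\ge c_1\|\cD u\|^2-(c_2+c_3\|\cR\|_*)\|u\|^2.
\end{equation}
For an arbitrary $u\in V^\Phi$, apply~(\ref{eqGardingLift}) to the
restrictions of $u$ to the sets $\Psi+p$, sum over $p\in G$, and divide by
$|\Psi|$. On the left, each coefficient $r_g$ acquires the factor
$|\Psi\cap(\Psi+g)|/|\Psi|\in[1-\delta,1]$. Thus~(\ref{eqGardingLift}) holds
for all $\Phi$ and $u$ with $c_1/2$ in place of $c_1$.
\end{proof}

\section{A priori estimates for finite systems}\label{sectSystems}

\subsection{Assumptions. Estimates of the resolvent.}
By a {\it cube} we mean a dyadic cube $J$ with side $\ell(J)\in\LL$. Let
$\av{F}_J$ be the mean value of $F$ over $J$. Let $\Av_tF$ be the function
equal to $\av{F}_J$ on each cube with side $t$.

Fix $0<s<1/2$, $0<\kappa<1$, and $L\ge1$. Let $\cV$ be a linear subspace of
$L_2(\Rn;\C^N)$, and let $D:\cV\to L_2(\Rn;\C^M)$ be a closed operator with
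the following properties.

\begin{condition}\label{condLeibniz}
If $\psi$ is a bounded real Lipschitz function, then $\psi\cV\subset\cV$ and
$D(\psi u)=\psi Du+m_\psi u$, where $m_\psi$ is a matrix function with
$|m_\psi|\le|\nabla\psi|$ almost everywhere.
\end{condition}

\begin{condition}\label{condNeg}
$\|Du\|_{-s}\le\|u\|^s\|Du\|^{1-s}$ for all $u\in\cV$.
\end{condition}

\begin{condition}\label{condApprox}
For each $u\in\cV$, there are $u_t\in\cV$, $t\in\LL$, such that
$$
 \sum_{t\in\LL}\bigl(t^{-2}\|u-u_t\|^2+\|Du_t-\Av_tDu\|^2\bigr)
 \le L\|Du\|^2 .
$$
\end{condition}

Let $a(x)$ and $B(x)$ be measurable matrices of sizes $N$ and $M$, with
operator norms at most $1/\kappa$, such that
$$
 \Re(au,u)\ge\kappa\|u\|^2,\qquad\Re(BDu,Du)\ge\kappa\|Du\|^2
 \quad(u\in\cV).
$$
For $t>0$ and $F\in L_2(\Rn;\C^M)$, denote by $\theta_tF$ the solution
$w\in\cV$ of
\begin{equation}\label{eqTheta}
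 (aw,v)+t^2(BDw,Dv)=t(BF,Dv)\quad(v\in\cV).
\end{equation}
It exists and is unique by the Lax--Milgram lemma. In this section, the
positive constants $c,c'$ depend only on $n$, $s$, and $\kappa$. In
particular, they do not depend on $N$, $M$, $L$.

\begin{lemma}\label{lResolvent}
For $u\in\cV$ and measurable sets $O,O'\subset\Rn$, we have
\begin{equation}\label{eqRes1}
 \|\theta_tF\|+t\|D\theta_tF\|\le c\|F\|,\qquad
 \|\theta_tDu\|\le ct^{-1}\|u\|,
\end{equation}
\begin{equation}\label{eqRes2}
 \|\theta_t(1_{O'}F)\|_{L_2(O)}\le ce^{-c'\dist(O,O')/t}\|F\|_{L_2(O')}.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from~(\ref{eqTheta}) with $v=w$. The function
$y=u-t\theta_tDu$ satisfies $(ay,v)+t^2(BDy,Dv)=(au,v)$. So
$\|y\|\le c\|u\|$, which gives the second estimate.

Put $\psi=\exp\bigl(c't^{-1}\min\{\dist(x,O'),\dist(O,O')\}\bigr)$ and
$w_1=\psi w$. Taking $v=\psi w_1$ in~(\ref{eqTheta}), we get
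$$
 (aw_1,w_1)+t^2\bigl(B(Dw_1+m'w_1),Dw_1+m''w_1\bigr)
 =t(B\psi F,Dw_1+m''w_1),
$$
where $m'=\psi m_{1/\psi}$ and $m''=\psi^{-1}m_\psi$ are bounded by $c'/t$.
For small $c'$, this implies $\|\psi w\|\le c\|\psi F\|$, and~(\ref{eqRes2})
follows.
\end{proof}

By~(\ref{eqRes2}), $\theta_t$ can be applied to a constant vector
$v\in\C^M$ by summing over the cubes with side $t$. Introduce the operators
$$
 \gamma_J:\C^M\to L_2(J;\C^N),\qquad\gamma_Jv=(\theta_{\ell(J)}v)|_J .
$$

\subsection{The principal part and test functions.}

\begin{lemma}\label{lPrincipal}
For all $u\in\cV$,
$$
 \sum_J\|\theta_{\ell(J)}Du-\gamma_J\av{Du}_J\|_{L_2(J)}^2\le cL\|Du\|^2 .
$$
\end{lemma}

\begin{proof}
Write
$\theta_tDu=\theta_tD(u-u_t)+\theta_t(Du_t-\Av_tDu)+\theta_t\Av_tDu$. The
first two terms are estimated by~(\ref{eqRes1}) and
Condition~\ref{condApprox}. Let $X_tF$ be the function equal to
$\theta_t\Av_tF-\gamma_J\av{F}_J$ on each cube $J$ with side $t$. On $J$, it
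equals $\sum_{J'}\theta_t\bigl(1_{J'}(\av{F}_{J'}-\av{F}_J)\bigr)$, where
$\ell(J')=t$. Hence~(\ref{eqRes2}) gives
$$
 \|X_tF\|\le c\sum_{m\in{\mathbb Z}^n}e^{-c'|m|}
 \bigl\|\Av_t\bigl(F(\cdot+tm)-F\bigr)\bigr\| .
$$
The right-hand side is at most $ct^s\|F\|_s$, and it is also at most
$c\|\Av_tF\|$. By Lemmas~\ref{lAverage} and~\ref{lLP},
$\sum_t\|X_tF\|^2\le c\|F\|^2$. It remains to put $F=Du$.
\end{proof}

\begin{lemma}\label{lTest}
For each cube $J$ and each $v\in\C^M$, there is a function
$b\in L_2(J;\C^M)$ such that $\av{b}_J=v$ and
\begin{equation}\label{eqTest}
 \int_J|b|^2dx+L^{-1}\sum_{J'\subset J}\|\gamma_{J'}\av{b}_{J'}\|^2
 \le c|J|\,|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$. Put $\tau=\varepsilon\ell(J)$, $F=1_{3J}v$,
$w=-\tau\theta_\tau F$, and $b=v+Dw$, where $3J$ is the concentric cube with
side $3\ell(J)$. By~(\ref{eqRes1}),
\begin{equation}\label{eqTestW}
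 \tau^{-1}\|w\|+\|Dw\|\le c|J|^{1/2}|v| .
\end{equation}
Lemma~\ref{lAverage} and Condition~\ref{condNeg} give
$$
 |J|^{1/2}|\av{Dw}_J|\le c\,\ell(J)^{-s}\|w\|^s\|Dw\|^{1-s}
 \le c\varepsilon^s|J|^{1/2}|v| .
$$
Fix $\varepsilon$ with $c\varepsilon^s\le1/2$. Then the linear map
$v\mapsto\av{b}_J$ has an inverse of norm at most $2$. So it suffices to
prove~(\ref{eqTest}) for this $b$.

By~(\ref{eqTheta}), $(B(F+Dw),D\varphi)=-\tau^{-2}(aw,\varphi)$ for
$\varphi\in\cV$. Therefore $\|\theta_t(F+Dw)\|\le ct\tau^{-2}\|w\|$.
By~(\ref{eqRes2}), for $t\le\ell(J)$ we also have
$\|\theta_t(v-F)\|_{L_2(J)}\le ce^{-c'\ell(J)/t}|J|^{1/2}|v|$. Thus
$$
 \sum_{t\in\LL,\ t\le\ell(J)}\|\theta_tb\|^2_{L_2(J)}\le c|J|\,|v|^2 .
$$
On a cube $J'$ with side $t$, we have
$\gamma_{J'}\av{b}_{J'}=\theta_tb-(\theta_tDw-\gamma_{J'}\av{Dw}_{J'})$.
Now~(\ref{eqTest}) follows from Lemma~\ref{lPrincipal} for $w$ and
from~(\ref{eqTestW}).
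\end{proof}

\subsection{The quadratic estimate.}

\begin{theorem}\label{thSystem}
Under Conditions~\ref{condLeibniz}--\ref{condApprox},
$$
 \sum_{t\in\LL}\|\theta_tDu\|^2\le cML\|Du\|^2\quad(u\in\cV),
$$
where $c$ depends only on $n$, $s$, and $\kappa$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lTest}, we can apply Lemma~\ref{lRiccati} to the matrices
$Z_J=(L|J|)^{-1}\gamma_J^*\gamma_J$. Since
$\|\gamma_J\|^2\le\tr\gamma_J^*\gamma_J$, we get
$\sum_{J'\subset J}\|\gamma_{J'}\|^2\le cML|J|$ for every cube $J$. The
scalar dyadic Carleson embedding theorem, applied to $|Du|$, now gives
$$
 \sum_J\|\gamma_J\|^2|\av{Du}_J|^2\le cML\|Du\|^2 .
$$
Combining this with Lemma~\ref{lPrincipal}, we obtain the result.
\end{proof}

\section{A priori estimates for functional differential operators}
\label{sectFDO}

Let $\cA$ be a scalar accretive functional operator, and let $\cR$ be
uniformly coercive. The operator $\cA$ is needed only for nonlocal problems;
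for the Kato property, $\cA=I$. Take one set $S$ for $\cA$ and $\cR$. Choose
$0<\kappa<1$ so that it serves as the constant of accretivity and of
coercivity, and so that $\|\cA\|_*,\|\cR\|_*\le1/\kappa$.

For $u\in V$, denote by $\Theta_tu$ the solution $w\in V$ of
\begin{equation}\label{eqBigTheta}
 (\cA w,v)+t^2(\cR\cD w,\cD v)=t(\cR\cD u,\cD v)\quad(v\in V).
\end{equation}
Define $\Theta_t^\Phi$ on $V^\Phi$ in the same way, using $\cA_\Phi$ and
$\cR_\Phi$. As in~(\ref{eqRes1}), $\|\Theta_tu\|\le c\|\cD u\|$, and the
same is true for $\Theta_t^\Phi$.

\subsection{Estimates for the associated systems.}

\begin{lemma}\label{lBall}
Let $\Phi=S^k$, $k\ge0$. Then
$$
 \sum_{t\in\LL}\|\Theta_t^\Phi u\|^2\le c(k+1)|S^k|\,\|\cD u\|^2
 \quad(u\in V^\Phi),
$$
where $c$ depends only on $Q$, $S$, and $\kappa$.
\end{lemma}

\begin{proof}
1) Take $0<s<1/2$ less than the H\"older exponents of the Jacobians of all
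$g\in S$. Bi-Lipschitz changes of variables are bounded in $W^s(\Rn)$, and
so is the multiplication by these Jacobians to the power $1/2$. Hence the
operators $U_g$, $g\in S$, are bounded in $W^s(\Rn)$ and, by duality, in
$W^{-s}(\Rn)$. Thus there is a power of two $\Lambda_0\ge2$, depending only
on $S$, with the following property. If $\Lambda=\Lambda_0^{k+1}$, then all
$h\in\Phi=\Phi^{-1}$ have Lipschitz constants at most $\Lambda$, and
$\cU^{\pm1}$ have norms at most $\Lambda^s$ in $W^{\pm s}(\Rn)$. Put
$$
 \cV=\cU^{-1}V^\Phi,\quad D=\Lambda^{-1}\cU^{-1}\cD\cU,\quad
 a=\cU^{-1}\cA_\Phi\cU,\quad B=\cU^{-1}\cR_\Phi\cU .
$$
By~\S\ref{sectStatement}, the matrices $a$ and $B$ satisfy the assumptions
of~\S\ref{sectSystems}, with $M=(n+1)|\Phi|$. We check the conditions on
$D$. Write $\tilde u=\cU^{-1}u$.

2) Condition~\ref{condLeibniz} holds with
$m_\psi=\Lambda^{-1}\diag\bigl((0,\nabla(\psi\circ h^{-1}))\circ h\bigr)$.
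Condition~\ref{condNeg} follows from
$\|\cD u\|_{-s}=\|u\|_{1-s}\le\|u\|^s\|\cD u\|^{1-s}$.

For Condition~\ref{condApprox}, put $\tilde u_t=\cU^{-1}\cS_{t/\Lambda}u$,
where $\cS_t$ is the operator from Lemma~\ref{lSmooth}. By that lemma,
$$
 \sum_{t\in\LL}t^{-2}\|\tilde u-\tilde u_t\|^2\le c\Lambda^{-2}\|\cD u\|^2
 =c\|D\tilde u\|^2 .
$$
Further, $D\tilde u_t-\Av_tD\tilde u=\sum_jX_t^jF_j$, where
$$
 F_j=\Lambda^{-1}\cU^{-1}\cD(\varphi_ju),\qquad
 X_t^jF=\cU^{-1}(\rho^j_{t/\Lambda}*\cU F)-\Av_tF .
$$
Here $\|F_j\|\le c\|D\tilde u\|$. Lemma~\ref{lAverage} and the bounds for
$\cU$ give
$$
 \|X_t^jF\|\le c\min\bigl\{\|F\|,\ t^s\|F\|_s,\
 (\Lambda^2/t)^s\|F\|_{-s}\bigr\}.
$$
By Lemma~\ref{lLP}, Condition~\ref{condApprox} holds with $L=c(k+1)$.

3) We have $\theta_tD\tilde u=\Lambda^{-1}\cU^{-1}\Theta^\Phi_{t/\Lambda}u$.
So Theorem~\ref{thSystem} estimates the part of the sum with
$t\le1/\Lambda$. There remain $\log_2\Lambda\le c(k+1)$ terms, and each is
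at most $c\|\cD u\|^2$.
\end{proof}

\subsection{Summation of the multilinear series.}

\begin{theorem}\label{thQuadratic}
If $G$ has subexponential growth, then
$$
 \sum_{t\in\LL}\|\Theta_tu\|^2\le c\|\cD u\|^2\quad(u\in V).
$$
\end{theorem}

\begin{proof}
1) Put $\cE_0=I-\kappa^3\cA$, $\cE_1=I-\kappa^3\cR$, and
$\cE=\cE_0\oplus\cE_1$. For $Y\in\cD V$, we have
$$
 \|\cE_1Y\|^2\le(1-2\kappa^4+\kappa^4)\|Y\|^2=q^2\|Y\|^2,\qquad
 q=(1-\kappa^4)^{1/2}<1 .
$$
The same bound holds for $\cE_0$ on $L_2(Q)$ and, by uniform coercivity and
Lemma~\ref{lLift}, for $(\cE_0)_\Phi$ and $(\cE_1)_\Phi$ on the
corresponding spaces of families. For $|z|<1/q$, define $\Theta_t(z)$ and
$\Theta_t^\Phi(z)$ using $I-z\cE_0$ and $I-z\cE_1$ in place of $\cA$ and
$\cR$. Then $\Theta_t(1)=\Theta_t$.

Put $\cD_tw=(w,t\cD w)$ and $F=(0,\cD u)$. Let $\Pi_t$ be the orthogonal
projection onto $\cD_tV$. Equation~(\ref{eqBigTheta}) for
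$Y=\cD_t\Theta_t(z)u$ reads
$$
 Y-z\Pi_t\cE Y=\Pi_t(I-z\cE)F .
$$
Since $\|\Pi_t\cE\Pi_t\|\le q$, we get $Y=\sum_{k\ge0}z^kY_k(t)$ for
$|z|<1/q$, where
\begin{equation}\label{eqTaylor}
 Y_0(t)=\Pi_tF,\qquad Y_k(t)=(\Pi_t\cE)^k(\Pi_t-I)F\quad(k\ge1).
\end{equation}
Let $w_k(t)$ be the first component of $Y_k(t)$. Then
$\Theta_tu=\sum_kw_k(t)$.

2) Fix $k$ and put $\Phi=S^k$. Let $u^\Phi\in V^\Phi$ have the component $u$
at $e$ and zero components elsewhere. The $k$-th Taylor coefficient
$w_k^\Phi(t)$ of $\Theta_t^\Phi(z)u^\Phi$ is given by~(\ref{eqTaylor}) with
$\cE_\Phi$ in place of $\cE$. If a family $Y$ is supported in $S^j$, $j<k$,
then $\cE_\Phi Y$ is supported in $S^{j+1}$, and
$\sum_h(\cE_\Phi Y)_h=\cE\sum_hY_h$. Consequently,
$$
 w_k(t)=\sum_{h\in\Phi}\bigl(w_k^\Phi(t)\bigr)_h,\qquad
 \|w_k(t)\|^2\le|S^k|\,\|w_k^\Phi(t)\|^2 .
$$

3) Fix $1<r<1/q$. For $|z|=r$, Lemma~\ref{lBall} applies to
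$\Theta^\Phi_t(z)$ with a constant independent of $z$ and $k$, since the
constants of accretivity and coercivity are at least $1-rq$. By Parseval's
equality on the circle $|z|=r$,
$$
 \sum_{t\in\LL}\|w_k^\Phi(t)\|^2\le c(k+1)|S^k|r^{-2k}\|\cD u\|^2 .
$$
Therefore
$$
 \Bigl(\sum_{t\in\LL}\|\Theta_tu\|^2\Bigr)^{1/2}
 \le c\sum_{k=0}^\infty(k+1)^{1/2}|S^k|\,r^{-k}\,\|\cD u\| .
$$
The series converges because $|S^k|^{1/k}\to1$.
\end{proof}

\section{Matrices associated with sets of exponential growth}
\label{sectTrees}

In this section, $S\subset G$ is a finite set, not necessarily symmetric,
such that
\begin{equation}\label{eqExp}
 e\in S,\qquad\lim_{k\to\infty}|S^k|^{1/k}>1 .
\end{equation}

\subsection{Trees in the group.}

\begin{lemma}\label{lTree}
There is a $\sigma>0$ with the following property. For every integer
$d\ge2$, there is a $p$ such that, for all $m\ge1$, some subset of $S^{pm}$
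can be arranged in a tree with root $e$ in which

{\rm1)} all leaves have depth $m$, and every other vertex has either one
child or $d$ children;

{\rm2)} $h\in S^ph'$ whenever $h$ is a child of $h'$;

{\rm3)} every path from the root to a leaf has at least $\sigma m$ vertices
with $d$ children.
\end{lemma}

\begin{proof}
Let the length of $h$ be the least $k$ with $h\in S^k$, and let $N_k$ be the
number of elements of length $k$. Then $N_{k+l}\le N_kN_l$. Hence
$\omega=\inf_kN_k^{1/k}=\lim_kN_k^{1/k}$, and $\omega>1$ by~(\ref{eqExp}).
Choose $p$ with $\omega^{p/2}\ge d$. To each element $h$ of length $jp$,
$j\ge1$, assign a parent $h'$ of length $(j-1)p$ with $h\in S^ph'$. The
elements of length $mp$ and their ancestors form a tree with at least
$\omega^{pm}$ leaves. Each vertex has at most $b=|S|^p$ children.

Give the leaves rank $0$. If the children of a vertex have ranks
$r_1\ge r_2\ge\dots$, give it the rank $\max\{r_1,r_d+1\}$, or $r_1$ if
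there are fewer than $d$ children. A vertex of rank $r$ has at most $d-1$
children of rank $r$, and its other children have smaller ranks. By
induction, a vertex of rank $r$ at distance $l$ from the leaves has at most
$d^lb^r$ leaves below it. For the root, this gives
$\omega^{pm}\le d^m|S|^{pr}$. So its rank is at least $\sigma m$, where
$\sigma=\ln\omega/(2\ln|S|)$.

Finally, starting from the root, keep at each vertex of rank $r$ either one
child of rank $r$ or $d$ children of rank at least $r-1$. The resulting tree
has the required properties.
\end{proof}

\subsection{Successive truncations of a matrix.}
For a matrix $H$ or a vector $x$, denote by $H_{[k]}$ and $x_{[k]}$ the
restrictions to the first $k$ indices.

\begin{lemma}\label{lSeed}
For all $0<\varepsilon<1$ and $K>0$, there are a $d\ge2$, a matrix $H$ of
size $d$ with $\|H\|\le\varepsilon$, and a unit vector $x\in\C^d$ such that
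the last coordinates $y_k$ of the vectors $(I+H_{[k]})^{-1}x_{[k]}$ satisfy
$\sum_{k=1}^d|y_k|^2\ge K^2$.
\end{lemma}

\begin{proof}
Let $H^0_{kj}=1/(k-j)$ for $k\ne j$ and $H^0_{kk}=0$. Then $\|H^0\|\le\pi$
by Hilbert's inequality. Put $x=d^{-1/2}(1,\dots,1)$ and $H=zH^0$. The
vector $y(z)$ is holomorphic for $|z|<1/\pi$, and
$|y_k'(0)|=d^{-1/2}\sum_{j<k}(k-j)^{-1}\ge d^{-1/2}\ln k$. So
$|y'(0)|\to\infty$ as $d\to\infty$. By Cauchy's inequality,
$|y(z)|\ge(\varepsilon/\pi)|y'(0)|$ for some $z$ with
$|z|=\varepsilon/\pi$.
\end{proof}

\begin{lemma}\label{lMatrix}
For each $0<\delta<1/2$, there is a finite set $S'\subset G$ with the
following property. For every $m\ge1$, there are a set
$\cT=\{e,h_1,\dots,h_\nu\}\subset\bigcup_kS^k$ and a matrix
$\beta=(\beta_{hh'})_{h,h'\in\cT}$ such that $\|\beta\|\le\delta$,
$\beta_{hh'}=0$ for $hh'^{-1}\notin S'$, and
\begin{equation}\label{eqVariation}
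 \sum_{i=1}^\nu|\zeta^i-\zeta^{i-1}|^2\ge4^m .
\end{equation}
Here $\zeta^i\in\C^\cT$, $0\le i\le\nu$, is the unique vector satisfying
$$
 \zeta^i_e=1,\qquad\bigl((I+\beta)\zeta^i\bigr)_{h_j}=0\ \ (j\le i),\qquad
 \zeta^i_{h_j}=0\ \ (j>i).
$$
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta/2$ and $K=(2/\varepsilon)^{1/\sigma}$. Take $d$,
$H$, $x$ from Lemma~\ref{lSeed}, and then $p$ and the tree $\cT$ from
Lemma~\ref{lTree}. Put $S'=S^p(S^p)^{-1}$. Define $\beta$ as follows. Let
$(\beta\zeta)_e=0$. If $h$ has one child $f$, let
$(\beta\zeta)_f=-\varepsilon\zeta_h$. If $h$ has children $f_1,\dots,f_d$,
let
$$
 (\beta\zeta)_{f_k}=\sum_{j=1}^dH_{kj}\zeta_{f_j}-\varepsilon x_k\zeta_h .
$$
Thus $\beta$ is the sum of a block diagonal matrix with blocks $H$ or $0$
and of $\varepsilon$ times a partial isometry. So $\|\beta\|\le\delta$. The
condition on the support of $\beta$ follows from property 2) of the tree.

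Enumerate the vertices other than $e$ in the depth-first order: a vertex
precedes its descendants, and the descendants of $f_k$ precede $f_{k+1}$.
Let $h_i$ be a leaf, and let the path from $e$ to $h_i$ pass from a vertex
$h$ with $d$ children to its child $f_k$. The children of $h$ among
$h_1,\dots,h_i$ are exactly $f_1,\dots,f_k$. Their equations involve only
$\zeta_h^i$ and $\zeta^i_{f_1},\dots,\zeta^i_{f_k}$, and they give
$\zeta^i_{f_k}=\varepsilon y_k\zeta^i_h$. If $h$ has only one child $f$,
then $\zeta^i_f=\varepsilon\zeta^i_h$. Hence $\zeta^i_{h_i}$ equals
$\varepsilon^m$ times the product of the numbers $y_k$ met along the path,
while $\zeta^{i-1}_{h_i}=0$.

Sum the squared moduli of these products over all leaves. By induction on
the depth, using $|y|\ge K\ge1$ and property 3), the sum is at least
$\varepsilon^{2m}K^{2\sigma m}=4^m$.
\end{proof}

\section{Solution of the Kato problem}\label{sectKato}

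\subsection{Groups of subexponential growth.}
We need the following result of McIntosh~\cite{Mc86} (see
also~\cite[Chapters 6, 7]{Haase}). Let $T$ be a densely defined operator in
a Hilbert space such that $\|(\mu+T)^{-1}\|\le c/(1+\mu)$ for $\mu\ge0$.
Suppose that
\begin{equation}\label{eqMc1}
 \int_0^\infty\|t^2T(1+t^2T)^{-2}f\|^2\,\frac{dt}t\le c\|f\|^2
\end{equation}
for all $f$, and that the same holds for $T^*$. Then $u\in\Dom T^{1/2}$ if
and only if
\begin{equation}\label{eqMc2}
 \int_0^\infty\|tT(1+t^2T)^{-1}u\|^2\,\frac{dt}t<\infty ,
\end{equation}
and this integral is equivalent to $\|T^{1/2}u\|^2$.

\begin{theorem}\label{thGeneral}
Let $G$ have subexponential growth, and let $\cR$ be uniformly coercive. Let
$\cA$ be a scalar accretive functional operator such that $\cA$ and $\cA^*$
are bounded in $W^s(\Rn)$ for some $0<s<1/2$. Then the operator
$T=\cA^{-1}\cP$ in $L_2(Q)$ satisfies $\Dom T^{1/2}=V$, and $\|T^{1/2}u\|$
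is equivalent to $\|\cD u\|$.
\end{theorem}

\begin{proof}
1) Since $(\mu+T)^{-1}=(\mu\cA+\cP)^{-1}\cA$, the required resolvent bound
follows from coercivity. The operator $T'=(\cA^*)^{-1}\cP^*$ satisfies the
same assumptions as $T$, and $T^*=\cA^*T'(\cA^*)^{-1}$. Put
$$
 \Theta_t=tT(1+t^2T)^{-1}=t^{-1}\bigl(I-(\cA+t^2\cP)^{-1}\cA\bigr).
$$
On $V$, this agrees with~(\ref{eqBigTheta}). Define $\Theta_t'$ in the same
way by $T'$.

The operators $(1+\tau^2T)(1+t^2T)^{-1}$ are uniformly bounded for
$t/2\le\tau\le2t$. So in~(\ref{eqMc1}) and~(\ref{eqMc2}), the integrals over
$0<t<1$ may be estimated by the sums over $t\in\LL$. The integrals over
$t>1$ are bounded by the squared $L_2$-norm because of the resolvent bound.

2) We prove~(\ref{eqMc1}). Let $X_tF=t^2T(1+t^2T)^{-2}f$, where $f=1_QF$.
The function $1_Q$ is a multiplier in $W^s(\Rn)$ (see~\cite{Str}). So
Lemma~\ref{lSmooth} gives
$$
 \|X_tF\|\le c\|t\Theta_tf\|\le c\|f-\cS_tf\|+ct\|\cD\cS_tf\|
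 \le ct^s\|F\|_s .
$$
By coercivity and interpolation, $(\cA^*+t^2\cP^*)^{-1}$ maps $L_2(Q)$ to
$W^s(\Rn)$ with norm at most $ct^{-s}$. By duality,
$$
 \|X_tF\|\le c\|(\cA+t^2\cP)^{-1}\cA F\|\le ct^{-s}\|\cA F\|_{-s}
 \le ct^{-s}\|F\|_{-s}.
$$
Lemma~\ref{lLP} now gives~(\ref{eqMc1}). The same proof applies to $T'$, and
hence~(\ref{eqMc1}) holds for $T^*$.

3) By Theorem~\ref{thQuadratic} and McIntosh's theorem,
$V\subset\Dom T^{1/2}$ and $\|T^{1/2}u\|\le c\|\cD u\|$ for $u\in V$. The
same is true for $T'$.

Conversely, let $u\in\Dom T$. Integrating the derivative of
$(1+t^2T)^{-1}Tu$ with respect to $t$, we get
$Tu=2\int_0^\infty\Theta_t^2u\,dt/t$. Since
$(\cA\Theta_tf,v)=(\cA f,\Theta_t'v)$, it follows that
$$
 \kappa\|\cD u\|^2\le|(\cA Tu,u)|
 =2\Bigl|\int_0^\infty(\cA\Theta_tu,\Theta_t'u)\,\frac{dt}t\Bigr|
 \le c\|T^{1/2}u\|\,\|\cD u\| .
$$
As $\Dom T$ is a core for $T^{1/2}$, we conclude that
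$\Dom T^{1/2}\subset V$.
\end{proof}

\begin{theorem}\label{thKato}
If $G$ has subexponential growth, then every strongly elliptic operator
$\cP$ in $Q$ has the Kato property.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lLift} and Theorem~\ref{thGeneral} to $\cP+\lambda$, with
$\cA=1_Q$.
\end{proof}

\subsection{Groups of exponential growth.}

\begin{theorem}\label{thFail}
Suppose that a finite set $S\subset G$ satisfies~(\ref{eqExp}) and that
$gQ\subset Q$ for all $g\in S$. Then for each $0<\delta<1/2$, there is a
scalar functional operator $\cE$ with $\|\cE\|\le\delta$ such that the
strongly elliptic operator
$$
 \cP u=-\triangle u-(\cE u_{x_1})_{x_1}
$$
satisfies $\Dom(\cP+\lambda)^{1/2}\ne V$ for all $\lambda>0$.
\end{theorem}

\begin{proof}
1) Let $\cT_m$ and $\beta^m$, $m=1,2,\dots$, be the sets and matrices from
Lemma~\ref{lMatrix}. By Condition~\ref{condG}, there are arbitrarily small
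balls $B_m\subset Q$ such that the sets $hB_m\subset Q$, $h\in\cT_m$, are
pairwise disjoint. Choose the balls successively so small that the union of
the sets $h^{-1}h'B_{m'}$ over $h\in\cT_m$, $m'>m$, $h'\in\cT_{m'}$ has
measure at most $|B_m|/2$. Remove this union from $B_m$. We get sets $O_m$
of positive measure such that all the sets $hO_m$ ($m\ge1$, $h\in\cT_m$) are
pairwise disjoint.

Given real numbers $\lambda_{mh}$, define isometries
$Y_{mh}:L_2(O_m)\to L_2(Q)$ by $Y_{mh}f=e^{i\lambda_{mh}x_1}U_hf$. Their
ranges are mutually orthogonal. Put
$$
 \cE=\sum_m\sum_{h,h'\in\cT_m}\beta^m_{hh'}Y_{mh}Y_{mh'}^* .
$$
Then $\|\cE\|\le\delta$. We have $Y_{mh}Y_{mh'}^*=r(x)U_{hh'^{-1}}$, where
$|r|=1_{hO_m}$. So $\cE$ is a functional operator, with transformations from
the finite set $S'$ and coefficients bounded by $\delta$.

2) We choose the numbers $\lambda_{mh}$ for a fixed $m$, and omit this
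index. For a large $\mu$, put
$$
 \lambda_e=\mu,\qquad\lambda_{h_j}=\mu^{2(\nu-j)+3}\ \ (1\le j\le\nu),
 \qquad t_i=\mu^{-2(\nu-i)-2}\ \ (0\le i\le\nu).
$$
Then $t_i\lambda_h\ge\mu$ for $h\in\{h_1,\dots,h_i\}$, and
$t_i\lambda_h\le1/\mu$ for all other $h$.

Let $f=|O|^{-1/2}1_O$. The functions $F_h=Y_hf$ are orthonormal, and
\begin{equation}\label{eqAction}
 (I+\cE)\sum_h\zeta_hF_h=\sum_h\bigl((I+\beta)\zeta\bigr)_hF_h .
\end{equation}
Take $\varphi_h\in C_0^\infty(Q)$ with $\|\varphi_h-U_hf\|\le\eta$, and put
$$
 \tilde F_h=e^{i\lambda_hx_1}\varphi_h,\qquad
 u_h=-\sqrt{-1}\,\lambda_h^{-1}\tilde F_h,\qquad
 v_i=\sum_h\zeta^i_hu_h .
$$
Below, $o(1)$ denotes a quantity whose $L_2$-norm can be made arbitrarily
small by choosing first $\eta$ small and then $\mu$ large, uniformly in the
choices made for other values of $m$. Let ${\bf e}_1$ be the first
coordinate vector. Then $\nabla u_h=F_h{\bf e}_1+o(1)$.

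Write $\cP=-\Div R\nabla$, where $R=\diag(I+\cE,I,\dots,I)$.
By~(\ref{eqAction}) and the definition of $\zeta^i$,
$$
 R\nabla v_i=\Psi_i+o(1),\qquad
 \Psi_i=\sum_{h\notin\{h_1,\dots,h_i\}}
 \bigl((I+\beta)\zeta^i\bigr)_h\tilde F_h{\bf e}_1 .
$$
The sum $\Psi_i$ contains only frequencies at most $1/(\mu t_i)$, while
$v_i-u_e$ contains only frequencies at least $\mu/t_i$. Hence
$$
 t_i\Div\Psi_i=o(1),\qquad t_i^{-1}(v_i-u_e)=o(1).
$$
Put $R_i=(1+t_i^2\cP)^{-1}$ and $z=v_i-R_iu_e\in V$. Then
$$
 \|z\|^2+t_i^2(R\nabla z,\nabla z)
 =(v_i-u_e-t_i^2\Div\Psi_i,z)+t_i^2(R\nabla v_i-\Psi_i,\nabla z).
$$
Therefore $\nabla z=o(1)$, that is,
$\nabla R_iu_e=\sum_h\zeta^i_hF_h{\bf e}_1+o(1)$. By~(\ref{eqVariation}), we
can fix $\eta$ and $\mu$ so that
\begin{equation}\label{eqBlowUp}
 \|\cD u_e\|\le2,\qquad
 \sum_{i=1}^\nu\|\nabla(R_i-R_{i-1})u_e\|^2\ge4^{m-1}.
\end{equation}
Doing this for every $m$, we complete the definition of $\cE$.

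3) For any choice of signs and $\Re z\ge0$, we have
$$
 \Bigl|\sum_i\pm\Bigl(\frac1{1+t_i^2z}-\frac1{1+t_{i-1}^2z}\Bigr)\Bigr|
 \le\int_0^\infty\frac{|z|\,d\tau}{|1+\tau z|^2}\le\frac\pi2 .
$$
The operator $\cP$ is maximal accretive. So von Neumann's inequality
(see~\cite[Chapter 7]{Haase}) gives $\|\sum_i\pm(R_i-R_{i-1})\|\le\pi/2$.
Averaging over the signs, we get
$$
 \sum_i\|(R_i-R_{i-1})g\|^2\le(\pi/2)^2\|g\|^2\quad(g\in L_2(Q)).
$$
Suppose that $\Dom(\cP+\lambda)^{1/2}=V$. By the closed graph theorem, the
norms $\|(\cP+\lambda)^{1/2}u\|$ and $\|\cD u\|$ are equivalent. Taking
$g=(\cP+\lambda)^{1/2}u_e$, we see that the sum in~(\ref{eqBlowUp}) is
bounded uniformly in $m$. This is a contradiction.
\end{proof}

\subsection{The criterion. Examples.}
Theorems~\ref{thKato} and~\ref{thFail} give the following result.

\begin{theorem}\label{thCriterion}
Let $G$ satisfy Condition~\ref{condG}. All strongly elliptic functional
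differential operators in $\Rn$ with bounded measurable coefficients and
transformations from $G$ have the Kato property if and only if $G$ has
subexponential growth.
\end{theorem}

\begin{example}
Abelian groups have subexponential growth. So the Kato property holds in $Q$
for every differential--difference operator that
satisfies~(\ref{eqGarding}), whether or not the shifts are commensurable. It
also holds for operators with an accretive principal part and commuting
affine transformations, such as contractions along the coordinate axes, or
rotations and expansions about a common edge.
\end{example}

\begin{example}
By the theorems of Tits~\cite{Tits}, Milnor, and Wolf~\cite{Mi,Wo}, a
finitely generated linear group has subexponential growth if and only if it
has a nilpotent subgroup of finite index. For finitely generated affine
groups, the criterion is thus purely algebraic.
\end{example}

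\begin{example}
Let $Q=(0,1)$, and let $S$ consist of the maps $x$, $x/2$, and $(x+1)/2$.
Then $|S^k|\ge2^k$, and Theorem~\ref{thFail} applies. So shifts alone and
contractions with a common center alone always give the Kato property, but
together they may destroy it.
\end{example}

\section{Nonlocal problems in dihedral angles}\label{sectAngle}

\subsection{Statement of the problem.}
Write $x=(y,z)$, where $y\in{\mathbb R}^2$ and $z\in{\mathbb R}^{n-2}$, and
let $\varphi$ be the polar angle of $y$. Take $0<b_1<b_2<b_3<2\pi$ with
$b_2-b_1=b_3-b_2=d$. Put $\Gamma_q=\{\varphi=b_q\}$,
$$
 \Omega=\{b_1<\varphi<b_3\},\qquad
 \Omega_t=\{b_t<\varphi<b_{t+1}\}\quad(t=1,2).
$$
Let $g_1$ be the rotation of the plane $\{y\}$ by the angle $d$, followed by
the expansion of this plane with coefficient $\chi_1>0$. Let $g_3$ be
defined in the same way by $-d$ and $\chi_3>0$. Consider the problem
$$
 -\Div(B(x)\nabla u)=f\quad(x\in\Omega),
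$$
\begin{equation}\label{eqNonlocal}
 u(x)+\alpha u(g_1x)=0\ \ (x\in\Gamma_1),\qquad
 u(x)+\beta u(g_3x)=0\ \ (x\in\Gamma_3).
\end{equation}
Here $\alpha,\beta\in\C$, and $B$ is a measurable complex matrix with
$|B|\le K$ and $\Re(B\xi,\xi)\ge\kappa|\xi|^2$. If $\chi_1\chi_3\ne1$, then
the orbits in $\Omega$ are infinite.

Denote by $W^1_\gamma(\Omega)$ the space of functions from $W^1(\Omega)$
satisfying~(\ref{eqNonlocal}). Let ${\cal N}u=-\Div(B\nabla u)$, with
$\Dom{\cal N}=\{u\in W^1_\gamma(\Omega):\ {\cal N}u\in L_2(\Omega)\}$. We
assume the following.

\begin{condition}\label{condAngle}
Either

{\rm(i)} $q=\max\{|\alpha|,\ |\alpha|/\chi_1,\ |\beta|,\ |\beta|/\chi_3\}
<\kappa/K$, or

{\rm(ii)} $\chi_1=\chi_3=1$, the numbers $\alpha,\beta$ are real,
$|\alpha+\beta|<2$, the matrix $B$ is Hermitian, and
$B(g_1x)=g_1B(x)g_1^{-1}$ for $x\in\Omega_1$.
\end{condition}

For $B=I$, case (ii) is the problem of~\cite[\S10]{Gur}, and the
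substitution used below is taken from there.

\subsection{The domain of the square root.}
Put $Q=\Omega$, $T_1w=1_{\Omega_1}\,w\circ g_1$,
$T_3w=1_{\Omega_2}\,w\circ g_3$, and
$$
 \cA=I-\alpha T_1-\beta T_3,\qquad
 \cA_1=I-\alpha g_1^{\rm T}T_1-\beta g_3^{\rm T}T_3 ,
$$
where $g^{\rm T}$ is the transposed matrix.

\begin{lemma}\label{lAngle}
The operators $\cA$ and $B\cA_1$ are accretive, $\cA V=W^1_\gamma(\Omega)$,
and $\nabla\cA w=\cA_1\nabla w$ in $\Omega$ for $w\in V$.
\end{lemma}

\begin{proof}
1) In case (i), we have $\|\cA-I\|\le q$ and $\|\cA_1-I\|\le q$, which gives
the accretivity. In case (ii), put $Z=g_1^{\rm T}T_1$. Then
$g_3^{\rm T}T_3=Z^*$ and $\|Z+Z^*\|=1$. Hence
$\Re(\cA_1F,F)\ge(1-|\alpha+\beta|/2)\|F\|^2$, and likewise for $\cA$. The
operator $B$ commutes with $Z$ and $Z^*$. So
$B\cA_1=B^{1/2}\cA_1B^{1/2}$ is accretive.

2) Let $w\in V$. The traces of $T_1w$ and $T_3w$ on $\Gamma_2$ vanish. So
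$u=\cA w$ belongs to $W^1(\Omega)$, $\nabla u=\cA_1\nabla w$, and $u=w$ on
$\Gamma_2$. This implies~(\ref{eqNonlocal}).

Conversely, let $u\in W^1_\gamma(\Omega)$ and $w=\cA^{-1}u$. Denote by $u_t$
and $w_t$ the restrictions to $\Omega_t$. Then
$$
 (I-\alpha\beta T_1T_3)w_1=u_1+\alpha T_1u_2 .
$$
The right-hand side lies in the space $X$ of functions from $W^1(\Omega_1)$
that vanish on $\Gamma_1$. The operator $T_1T_3$ is an expansion in $y$, so
it preserves $X$. In case (i), $\alpha\beta T_1T_3$ has norm at most $q^2<1$
both in $L_2(\Omega_1)$ and in $X$. In case (ii), it is the multiplication
by $\alpha\beta<1$. In both cases, $w_1\in X$. Similarly,
$w_2\in W^1(\Omega_2)$ and $w_2|_{\Gamma_3}=0$. Then $w_1=u=w_2$ on
$\Gamma_2$, and so $w\in V$.
\end{proof}

\begin{theorem}\label{thAngle}
Let Condition~\ref{condAngle} hold. Then
$\|({\cal N}+\mu)^{-1}\|\le c/\mu$ for $\mu\ge1$, and
$$
 \Dom({\cal N}+1)^{1/2}=W^1_\gamma(\Omega).
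$$
\end{theorem}

\begin{proof}
The maps $g_1$ and $g_3$ generate an abelian group. By Lemmas~\ref{lAngle}
and~\ref{lLift}, the operator $\cR=\diag(\cA,B\cA_1)$ is uniformly coercive.
The corresponding operator $\cP$ satisfies
${\cal N}+1=\cP\cA^{-1}=\cA T\cA^{-1}$, where $T=\cA^{-1}\cP$. This gives
the resolvent bound. The operators $\cA$ and $\cA^*$ are built from linear
changes of variables and indicators of dihedral angles, so they are bounded
in $W^{1/4}(\Rn)$. By Theorem~\ref{thGeneral} and Lemma~\ref{lAngle},
$\Dom({\cal N}+1)^{1/2}=\cA V=W^1_\gamma(\Omega)$.
\end{proof}

\appendix

\section{The Carleson condition for matrices}\label{appCarleson}

\begin{lemma}\label{lRiccati}
Let a nonnegative Hermitian matrix $Z_J$ of size $M$ be given for each cube
$J$. Suppose that for each $J$ and each $v\in\C^M$, there is a function
$b\in L_2(J;\C^M)$ with $\av{b}_J=v$ and
\begin{equation}\label{eqCost}
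 \int_J|b|^2dx+\sum_{J'\subset J}|J'|\,
 (Z_{J'}\av{b}_{J'},\av{b}_{J'})\le C|J|\,|v|^2 .
\end{equation}
Then $\sum_{J'\subset J}|J'|\,\tr Z_{J'}\le C^2M|J|$ for every cube $J$.
\end{lemma}

\begin{proof}
Fix $\tau\in\LL$. Put $H_J=I$ if $\ell(J)=\tau$. For larger cubes, define
recursively
$$
 \tilde H_J=\Bigl(2^{-n}\sum_{J'}H_{J'}^{-1}\Bigr)^{-1},\qquad
 H_J=Z_J+\tilde H_J ,
$$
where $J'$ runs over the $2^n$ children of $J$. Clearly, $H_J\ge I$.

1) We show that $H_J\le CI$. Let $v=2^{-n}\sum_{J'}v_{J'}$ and
$p=\tilde H_Jv$. Averaging the inequalities
$(H_{J'}v_{J'},v_{J'})\ge2\Re(v_{J'},p)-(H_{J'}^{-1}p,p)$, we get
$$
 (\tilde H_Jv,v)\le2^{-n}\sum_{J'}(H_{J'}v_{J'},v_{J'}).
$$
Apply this with $v_{J'}=\av{b}_{J'}$ and use induction on the side of $J$,
starting from Jensen's inequality for $\ell(J)=\tau$. We see that
$|J|(H_J\av{b}_J,\av{b}_J)$ does not exceed the left-hand side
of~(\ref{eqCost}), for every $b$. Hence $H_J\le CI$.

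2) For positive matrices $H$ and $\tilde H$, we have
$$
 \tilde H^{-1}-H^{-1}-H^{-1}(H-\tilde H)H^{-1}
 =(\tilde H^{-1}-H^{-1})\tilde H(\tilde H^{-1}-H^{-1})\ge0 .
$$
Taking traces and using 1), we obtain, for $\ell(J)>\tau$,
$$
 \sum_{J'}|J'|\,\tr H_{J'}^{-1}-|J|\,\tr H_J^{-1}
 \ge|J|\,\tr(H_J^{-1}Z_JH_J^{-1})\ge C^{-2}|J|\,\tr Z_J .
$$
Sum this over all cubes with side greater than $\tau$ contained in a given
cube $J_0$. The left-hand sides telescope to a number not exceeding
$M|J_0|$. It remains to let $\tau\to0$.
\end{proof}

\section{Some properties of Sobolev spaces}\label{appSobolev}

Here $0<s<1/2$ and $t\in\LL$. The constants do not depend on the number of
components of the functions.

\begin{lemma}\label{lLP}
Let $\Lambda\ge1$, and let linear operators $X_t$ satisfy
$$
 \|X_tF\|\le\min\bigl\{\|F\|,\ t^s\|F\|_s,\ (\Lambda/t)^s\|F\|_{-s}\bigr\}.
$$
Then $\sum_{t\in\LL}\|X_tF\|^2\le c(1+\ln\Lambda)\|F\|^2$.
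\end{lemma}

\begin{proof}
Put $\omega=t(1+|\xi|^2)^{1/2}$. Split $\hat F$ into three parts, supported
where $\omega<1$, $1\le\omega\le\Lambda$, and $\omega>\Lambda$. Then
$$
 \|X_tF\|^2\le3\int\min\{\omega^{2s},\ 1,\ (\Lambda/\omega)^{2s}\}
 |\hat F|^2d\xi .
$$
For each $\xi$, the sum of the weights over $t$ is at most
$c(1+\ln\Lambda)$.
\end{proof}

\begin{lemma}\label{lAverage}
Let $X_t$ be either $\Av_t$ or the convolution with
$\rho_t=t^{-n}\rho(\cdot/t)$, where $\rho\in C_0^\infty(\Rn)$ and
$\int\rho\,dx=1$. Then $\|X_t\|\le c$,
$$
 \|F-X_tF\|\le ct^s\|F\|_s,\qquad\|X_tF\|\le ct^{-s}\|F\|_{-s}.
$$
\end{lemma}

\begin{proof}
For convolutions, use the Fourier transform. For $\Av_t$, the first estimate
follows from the Poincar\'e inequality by interpolation. The second is dual
to $\|\Av_tF\|_s\le ct^{-s}\|F\|$. The latter follows from the description
of the $W^s$-norm by differences, since $s<1/2$ and
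$\|(\Av_tF)(\cdot+y)-\Av_tF\|^2\le c\min\{1,|y|/t\}\|F\|^2$.
\end{proof}

\begin{lemma}\label{lSmooth}
There are finitely many smooth functions $\varphi_j$, bounded together with
their derivatives, with $\sum_j\varphi_j=1$ on $Q$, and functions
$\rho^j\in C_0^\infty(\Rn)$ with $\int\rho^jdx=1$, such that the operators
$\cS_tf=\sum_j\rho^j_t*(\varphi_jf)$ map $L_2(Q)$ into $V$ and
$$
 \sum_{t\in\LL}t^{-2}\|u-\cS_tu\|^2\le c\|u\|_1^2\quad(u\in V),
$$
$$
 \|f-\cS_tf\|+t\|\cS_tf\|_1\le ct^s\|f\|_s\quad(f\in L_2(Q)\cap W^s(\Rn)).
$$
\end{lemma}

\begin{proof}
Since $Q$ is Lipschitz, we can choose the $\varphi_j$ and open convex
truncated cones $C_j$ with vertex at the origin such that
$(Q\cap\supp\varphi_j)+C_j\subset Q$. In the unbounded cases, one function
$\varphi_1=1$ suffices. Take $\eta^j\in C_0^\infty(\frac12C_j)$ with
integral $1$, and put $\rho^j=2\eta^j-\eta^j*\eta^j$. Then
$\supp\rho^j\subset C_j$. So $\cS_t$ preserves $C_0^\infty(Q)$ and, by
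density, maps $L_2(Q)$ into $V$. The symbol of $I-\rho^j_t*{}$ is the square
of the symbol of $I-\eta^j_t*{}$. Hence it is bounded by
$c\min\{1,t^2|\xi|^2\}$. Both estimates now follow from Plancherel's
theorem.
\end{proof}

\end{document}
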